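\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Random polyhedra from $\SO^*(2N)$ coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

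\begin{abstract}
\noindent
The $\SO^*(2N)$ coherent intertwiners of Girelli and Sellaroli are labelled by an antisymmetric matrix. When its rank exceeds two, their expectation values are not those of a closed polyhedron. We show that in every rank the state describes one closed \emph{random} polyhedron with $N$ faces and an explicit law. At total area $J$, the spectral distributions of normalized polynomial observables agree with the classical ones up to $O(J^{-1/2})$. The error is uniform in $N$ and in the matrix, and no classical ensemble achieves a better uniform rate. The squared Wasserstein distance from the Husimi measure to the classical law is at most $2(N-2)/(J+N)$, with equality exactly in rank two. Finally, a deterministic limit shape is a round sphere unless a single block of rank two carries almost all the area.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

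In the spinorial formalism of loop quantum gravity, a $\SU(2)$ intertwiner with $N$ legs is an invariant state of $2N$ harmonic oscillators. Freidel and Livine showed that the intertwiners of fixed total area form an irreducible representation of $\UU(N)$, whose coherent states are peaked on convex polyhedra \cite{FL1,FL2}. Girelli and Sellaroli included the operators which change the area, identified the resulting group as $\SO^*(2N)$, and constructed its Perelomov coherent states $|\zeta\ra$ \cite{GS,thesis}. These are squeezed vacua (see also \cite{BGHY}), labelled by an antisymmetric matrix $\zeta$.

The semi-classical analysis of \cite{GS} rests on the expectation values of the generators. If $\rank(\zeta)=2k$, these are sums of contributions from $k$ closed polyhedra \cite[Prop.~5]{GS}. The $k$ polyhedra are not uniquely defined when singular values of different blocks coincide \cite[Prop.~6]{GS}, and for $k>1$ the summed observables do not come from any closed polyhedron \cite[Prop.~7]{GS}. We do not know of later work which determines the geometry of these states for $k>1$.

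\medskip

Here we determine the probability distributions of the observables. Multiply the spinors of each of the $k$ polyhedra by an independent Gaussian quaternion, and add the results face by face. This always gives a closed polyhedron with $N$ faces. Our main result, Proposition \ref{prop:main}, says that this random polyhedron reproduces the joint spectral distribution of any commuting polynomial observables, with an error of order $(\text{area})^{-1/2}$. It holds for $|\zeta\ra$ and, with a conditioned law, for each component of $|\zeta\ra$ of fixed area. There is no assumption on the rank, the singular values or the number of faces, which may even be much larger than the area. The rate is optimal (Proposition \ref{prop:optimal}).

We then consider a measurement of the whole polyhedron, and bound its distance from the classical law with the best possible constant (Proposition \ref{prop:husimi}). We also show that the randomness of the shape persists unless the state is asymptotically of rank two or the limit is a sphere (Proposition \ref{prop:shape}).

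\medskip

Several ingredients come from earlier work. The relation between closed configurations of vectors and Grassmannians is due to Hausmann and Knutson \cite{HK}. Livine studied Haar distributed polyhedra and their concentration on spherical configurations \cite{Livine}. Superpositions of coherent states along real directions were used for squeezed light in \cite{JV} and for spinor condensates in \cite{CH}. Our proof uses such a superposition as a positive $P$-representation in the sense of \cite{DG}. Probability measures as limits of bosonic states are the subject of the general theory of Wigner measures \cite{AN}. The reduced density matrices of bosonic pair states at large particle number were analysed in \cite{JTC}. The finite de Finetti theorem \cite{CKMR} applies to all bosonic states, but its error grows with the number of modes. For fermion pairs, Reuvers recently obtained dimension-free estimates on correlation functions \cite{Reuvers}. The estimate proved here is for bosons, is dimension-free, and controls entire spectral distributions.

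\medskip

In Section \ref{sec:poly}, we recall the spinor description of polyhedra and explain how to add them. In Section \ref{sec:review}, we review the coherent states. In Section \ref{sec:limit}, we define the random polyhedron and state the results. The longer proofs are in the appendices.

\section{Polyhedra and quaternions}\label{sec:poly}

An element $Z$ of $\fh=\C^N\otimes\C^2$ is a collection of $N$ spinors $z_a=(x_a,y_a)^t$. We also write $Z=(x,y)$ with $x,y\in\C^N$. The normals and the total area are
\begin{equation}
\vec V_a=\tfrac12\la z_a|\vec\sigma|z_a\ra,\qquad \sum_a|\vec V_a|=\tfrac12|Z|^2 .
\end{equation}
The closure condition $\sum_a\vec V_a=0$ holds exactly when $|x|=|y|$ and $\la x|y\ra=0$. We then call $Z$ a (framed) polyhedron. If the normals span $\R^3$, Minkowski's theorem gives a convex polyhedron with these normals, unique up to translation, once normals with the same direction are merged \cite{Schneider}. We allow degenerate configurations too. The basic $\SU(2)$ invariants are
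\begin{equation}
e_{ab}=\la z_a|z_b\ra,\qquad f_{ab}=[z_a|z_b\ra=y_ax_b-x_ay_b .
\end{equation}

A polyhedron of unit area, up to a common $\UU(2)$ transformation of its spinors, is a point of the Grassmannian $\Gr_2(\C^N)$ \cite{HK,FL2}. We identify it with the projector $\Pi=xx^*+yy^*$ and use the chordal distance
\begin{equation}\label{eq:distance}
d(\Pi,\Pi')^2=2-\tr(\Pi\Pi')=\tfrac12\sum_{a,b}|e_{ab}-e'_{ab}|^2 .
\end{equation}

We represent the quaternions $\HH$ by the matrices
\begin{equation}
q=\begin{pmatrix}q'&q''\\-\overline{q''}&\overline{q'}\end{pmatrix},\qquad |q|^2=|q'|^2+|q''|^2 .
\end{equation}
A quaternion acts on $Z$ by acting on each spinor. This rotates and rescales the polyhedron.

\begin{lemma}\label{lem:closure}
Let $u_1,v_1,\dots,u_k,v_k\in\C^N$ be orthonormal and set $\omega^\alpha=(u_\alpha,v_\alpha)\in\fh$. For every $q\in\HH^k$,
\begin{equation}
Z(q):=\sum_{\alpha=1}^kq_\alpha\,\omega^\alpha
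\end{equation}
is a polyhedron of total area $|q|^2=\sum_\alpha|q_\alpha|^2$.
\end{lemma}
\begin{proof}
The components of $Z(q)$ are
\begin{equation}\label{eq:xy}
x(q)=\sum_\alpha\big(q'_\alpha u_\alpha+q''_\alpha v_\alpha\big),\qquad
y(q)=\sum_\alpha\big(\overline{q'_\alpha}\,v_\alpha-\overline{q''_\alpha}\,u_\alpha\big).
\end{equation}
They are orthogonal and both have norm $|q|$.
\end{proof}

The plane spanned by $x(q)$ and $y(q)$ is $x(\HH q)$. The lemma therefore gives a copy of the quaternionic projective space $\HH P^{k-1}$ inside $\Gr_2(\C^N)$.

\section{$\SO^*(2N)$ coherent states: a review}\label{sec:review}

We use the conventions of \cite{GS}. The oscillators $A_a,B_a$ act on the symmetric Fock space over $\fh$, and the generators are
\begin{equation}
E_{ab}=A_a^\dagger A_b+B_a^\dagger B_b+\delta_{ab},\qquad F_{ab}=B_aA_b-A_aB_b,\qquad \widetilde F_{ab}=F_{ab}^\dagger .
\end{equation}
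The area of the leg $a$ is $\cA_a=\frac12(E_{aa}-1)$. The total area $\cA=\sum_a\cA_a$ is half the number operator. For $\zeta^t=-\zeta$ with $\zeta^*\zeta<\one$, the coherent states and their scalar product are
\begin{equation}\label{eq:cs}
|\zeta\ra=\det(\one-\zeta^*\zeta)^{\frac12}\,e^{\frac12\widetilde F_\zeta}|0\ra,\qquad
\la\zeta'|\zeta\ra=\frac{\det(\one-\zeta'^*\zeta')^{\frac12}\det(\one-\zeta^*\zeta)^{\frac12}}{\det(\one-\zeta'^*\zeta)},
\end{equation}
where $\frac12\widetilde F_\zeta=\sum_{a,b}\zeta_{ab}B_a^\dagger A_b^\dagger$. We always take $\zeta\neq0$ and use the normal form
\begin{equation}\label{eq:normal}
\zeta=\sum_{\alpha=1}^k\lambda_\alpha\big(v_\alpha u_\alpha^t-u_\alpha v_\alpha^t\big),\qquad 1>\lambda_1\geq\dots\geq\lambda_k>0,\qquad \nu_\alpha:=\frac{\lambda_\alpha^2}{1-\lambda_\alpha^2},
\end{equation}
with $u_\alpha,v_\alpha$ orthonormal. The $k$ polyhedra of \cite{GS} are $Z^\alpha=\sqrt{2\nu_\alpha}\,\omega^\alpha$. In terms of their spinors $z_a^\alpha$, \cite[Prop.~5]{GS} reads
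\begin{equation}\label{eq:GS}
\la\zeta|E_{ab}|\zeta\ra=\delta_{ab}+\sum_\alpha\la z^\alpha_a|z^\alpha_b\ra,\qquad
\la\zeta|F_{ab}|\zeta\ra=\sum_\alpha\lambda_\alpha^{-1}[z^\alpha_a|z^\alpha_b\ra .
\end{equation}

Let $P_\zeta(J)$ be the probability of the total area $J$. Since $s^{\cA}$ replaces $\zeta$ by $s\zeta$ in the exponential, \eqref{eq:cs} gives
\begin{equation}\label{eq:area}
\sum_{J\geq0}P_\zeta(J)s^J=\prod_\alpha\left(\frac{1-\lambda_\alpha^2}{1-s\lambda_\alpha^2}\right)^2,\qquad
\la\cA\ra=2\sum_\alpha\nu_\alpha,\qquad \Var(\cA)=2\sum_\alpha\nu_\alpha(1+\nu_\alpha).
\end{equation}
Thus the area is a sum of $2k$ independent geometric variables, a known property of squeezed vacua \cite{CRT}.

\medskip

We write $|J,\zeta\ra$ for the normalization of $(\widetilde F_\zeta)^J|0\ra$. It is unchanged by a positive rescaling of $\zeta$. If $(x,y)$ is an orthonormal basis of the plane $\Pi$, then $|J,\Pi\ra:=|J,yx^t-xy^t\ra$ is the $\UU(N)$ coherent state of \cite{FL2}, defined up to a phase. The space $\mathcal H^J_N$ of intertwiners of area $J$ is irreducible under $\UU(N)$ \cite{FL1}, so these states resolve its identity. They define a measurement whose outcome is a polyhedron. In the state $|J,\zeta\ra$, the law of the outcome is the \emph{Husimi measure}
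\begin{equation}
\mathsf H_{J,\zeta}(\mathrm d\Pi)=\dim\mathcal H_N^J\;|\la J,\Pi|J,\zeta\ra|^2\,\mathrm d\Pi ,
\end{equation}
where $\mathrm d\Pi$ is the invariant probability measure.

\section{The semi-classical limit in arbitrary rank}\label{sec:limit}

\subsection{The random polyhedron}

\begin{definition}\label{def:random}
Let $\gamma_1,\dots,\gamma_k$ be independent quaternions with density proportional to $e^{-2|\gamma|^2}$, so that $\E|\gamma_\alpha|^2=1$. The random polyhedron of $|\zeta\ra$ is
\begin{equation}
Z_\zeta=\sum_{\alpha=1}^k\gamma_\alpha Z^\alpha .
\end{equation}
For $J\geq1$, the random polyhedron of $|J,\zeta\ra$ is $Z_{J,\zeta}=\sqrt J\,Z(q)$, where $q$ is distributed on the unit sphere of $\HH^k$ with density proportional to
\begin{equation}\label{eq:density}
\Big(\sum_\alpha\lambda_\alpha^{-2}|q_\alpha|^2\Big)^{-J-2k}.
\end{equation}
We denote by $\mu_{J,\zeta}$ the induced law on $\HH P^{k-1}\subset\Gr_2(\C^N)$.
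\end{definition}

By Lemma \ref{lem:closure}, every sample satisfies the closure condition exactly. The two laws are related as follows.

\begin{proposition}\label{prop:law}
(i) Let $L=(\zeta\zeta^*)^{1/2}$. If $x\in\C^N$ has density proportional to $e^{|Lx|^2-|x|^2}$, then $(Lx,\zeta\bar x)$ has the law of $Z_\zeta$. If $x$ has density proportional to $|Lx|^{2J}e^{-|x|^2}$, then $\sqrt J\,(Lx,\zeta\bar x)/|Lx|$ has the law of $Z_{J,\zeta}$. In particular, neither law depends on the choice of normal form.

(ii) Given $Z_\zeta$, let $J$ be a Poisson variable whose mean is the area of $Z_\zeta$. Then $J$ has law $P_\zeta$. Conditionally on a value $J\geq1$, the polyhedron $Z_\zeta$ rescaled to area $J$ has the law of $Z_{J,\zeta}$.
\end{proposition}
\begin{proof}
We have $Z_\zeta=Z(q)$, where $q$ has density proportional to $\exp(|q|^2-\sum_\alpha\lambda_\alpha^{-2}|q_\alpha|^2)$. The Poisson variable has generating function
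\begin{equation}
\E\, e^{(s-1)|q|^2}=\prod_\alpha\big(1+(1-s)\nu_\alpha\big)^{-2},
\end{equation}
which equals \eqref{eq:area}. Given $J$, the density of $q$ is proportional to $|q|^{2J}\exp(-\sum_\alpha\lambda_\alpha^{-2}|q_\alpha|^2)$. Integrating over the radius gives \eqref{eq:density}, which proves (ii).

For (i), put $(q'_\alpha,q''_\alpha)=\lambda_\alpha(u_\alpha^*x,v_\alpha^*x)$. By \eqref{eq:xy} and \eqref{eq:normal}, $(Lx,\zeta\bar x)=Z(q)$ and $|Lx|=|q|$. The two laws of $x$ give the two densities of $q$ above.
\end{proof}

Since the $\gamma_\alpha$ are independent and centered, the invariants of $Z_\zeta$ satisfy
\begin{equation}
\E\,e_{ab}=\sum_\alpha\la z_a^\alpha|z_b^\alpha\ra,\qquad \E\,f_{ab}=\sum_\alpha[z_a^\alpha|z_b^\alpha\ra .
\end{equation}
These are the summed observables of \cite{GS}. Closure is a quadratic condition on the $e_{ab}$. It holds for each sample, and \cite[Prop.~7]{GS} shows that for $k>1$ it fails for the mean.

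\subsection{Distribution of the observables}

For a linear map $h:\fh^{\otimes m}\to\fh^{\otimes l}$ we write
\begin{equation}
h(Z',Z)=\la Z'^{\otimes l}|\,h\,Z^{\otimes m}\ra .
\end{equation}
We denote by $\widehat h$ the normal ordered operator obtained by replacing the components of $\overline{Z'}$ with creation operators and those of $Z$ with annihilation operators. We call $h$ its kernel, and $\|h\|$ is the operator norm.

\begin{definition}\label{def:obs}
An observable of degree $D$ at scale $n$, and its classical counterpart, are
\begin{equation}
T=\sum_{l+m\leq D}n^{-\frac{l+m}2}\,\widehat h_{lm},\qquad t(Z)=\sum_{l+m\leq D}n^{-\frac{l+m}2}\,h_{lm}(Z,Z),
\end{equation}
where the kernels $h_{lm}:\fh^{\otimes m}\to\fh^{\otimes l}$ satisfy $h_{lm}^*=h_{ml}$ and $\|h_{lm}\|\leq1$. It is area preserving if $h_{lm}=0$ for $l\neq m$.
\end{definition}

The operator $T$ is symmetric on $\mathcal D=\bigcap_p\mathrm{Dom}(\cA^p)$ and preserves this domain. An area preserving $T$ is essentially self-adjoint. For other $T$ we assume that a self-adjoint extension is given; the choice does not matter below. Every Hermitian polynomial in $E_{ab},F_{ab},\widetilde F_{ab}$ is a multiple of an observable.

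\begin{proposition}[Semi-classical limit]\label{prop:main}
For all $D,r\geq1$ there is a constant $C_{D,r}$ with the following property. Let $N$ and $\zeta$ be arbitrary, and consider one of the two cases
\begin{enumerate}
\item[(a)] $\psi=|\zeta\ra$, $\;Z=Z_\zeta$, $\;n=2\la\cA\ra\geq2$;
\item[(b)] $\psi=|J,\zeta\ra$, $\;Z=Z_{J,\zeta}$, $\;n=2J\geq2$.
\end{enumerate}
Let $T_1,\dots,T_r$ be observables of degree $D$ at scale $n$ with commuting spectral projections, area preserving in case (b). Then, for every $1$-Lipschitz function $f:\R^r\to\R$,
\begin{equation}\label{eq:main}
\Big|\la\psi|f(T_1,\dots,T_r)|\psi\ra-\E f\big(t_1(Z),\dots,t_r(Z)\big)\Big|\leq\frac{C_{D,r}}{\sqrt n}.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:main}. By Kantorovich duality, \eqref{eq:main} says that the quantum outcomes and the classical values can be coupled so that their mean distance is at most $C_{D,r}/\sqrt n$.

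The bound on the kernels does not hide a dependence on $N$ for the usual geometric operators. Let $\vec J_a$ be the angular momentum of the leg $a$. The area $\sum_{a\in I}\cA_a$ and the squared flux $(\sum_{a\in I}\vec J_a)^2$ of any set $I$ of faces have kernels of norm at most one. So does the squared volume operator \cite{AL}
\begin{equation}
Q=\sum_{a<b<c}\epsilon_{abc}\,\vec J_a\cdot(\vec J_b\times\vec J_c),\qquad \epsilon_{abc}\in\{0,\pm1\},
\end{equation}
because its kernel is block diagonal in $(a,b,c)$ with blocks of norm at most $6/8$. Since $|\sqrt{|s|}-\sqrt{|s'|}|\leq\sqrt{|s-s'|}$, the normalized volume $\sqrt{|Q|/n^3}$ can be coupled to its classical value with mean error $O(n^{-1/4})$, uniformly in the valence.

No other choice of classical ensemble improves the rate in \eqref{eq:main}.

\begin{proposition}[Optimality]\label{prop:optimal}
There is $c>0$ such that, in each of the cases (a) and (b) and for every allowed $n$, some $N$ and $\zeta$ have the following property. For every random element $Z$ of $\fh$, there is a $\SU(2)$ invariant, area preserving observable $T$ of degree $2$ with
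\begin{equation}
\big|\la\psi|\,|T|\,|\psi\ra-\E|t(Z)|\big|\geq\frac c{\sqrt n}.
\end{equation}
\end{proposition}
\begin{proof}
Take $\zeta$ supported on the legs $1,2$, and $T_a=(E_{1a}+E_{a1})/n$ for $a\geq3$. The state $|J,\zeta\ra$ is a highest weight vector of spin $J/2$ for the $\mathfrak{su}(2)$ generated by $E_{1a}$ and $E_{a1}$. Hence $nT_a$ is distributed as a sum of $J$ independent uniform signs. H\"older's inequality $\E|\xi|\geq(\E\xi^2)^{3/2}(\E\xi^4)^{-1/2}$ gives $\la|nT_a|\ra\geq\sqrt{J/3}$. In case (a), $\la\cA^2\ra\leq\frac52\la\cA\ra^2$ by \eqref{eq:area}, and the same inequality gives $\la\sqrt{\cA}\ra\geq\sqrt{n/5}$. In both cases $\la|T_a|\ra\geq(15n)^{-1/2}$.

If $\E|Z|^2>2n$, the observable $2\cA/n$ has an error larger than one. Otherwise,
\begin{equation}
\sum_{a\geq3}\E|t_a(Z)|\leq\frac2n\,\E\sum_a|z_1||z_a|\leq4\sqrt N .
\end{equation}
Some $a\geq 3$ then has $\E|t_a(Z)|\leq4\sqrt N/(N-2)$, which is less than $\frac12(15n)^{-1/2}$ for large $N$.
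\end{proof}

\subsection{Measuring the whole polyhedron}

Proposition \ref{prop:main} concerns a fixed number of observables. The Husimi measure describes a measurement of all the faces at once. For probability measures on $\Gr_2(\C^N)$, let $W_2^2$ be the minimum of $\E\,d(\Pi,\Pi')^2$ over their couplings.

\begin{proposition}[Sharp bound for the Husimi measure]\label{prop:husimi}
For all $N\geq2$, $J\geq1$ and $\zeta\neq0$,
\begin{equation}\label{eq:husimi}
W_2^2\big(\mathsf H_{J,\zeta},\mu_{J,\zeta}\big)\leq\frac{2(N-2)}{J+N}.
\end{equation}
Equality holds if and only if $\rank(\zeta)=2$.
\end{proposition}

The proof, by an explicit coupling, is in Appendix \ref{app:husimi}. In this distance, a state of higher rank is strictly closer to its random polyhedron than a $\UU(N)$ coherent state is to the polyhedron which labels it.

\medskip

Let us see what this gives for fixed $\zeta$ and $J\to\infty$. Suppose that $\lambda_\alpha=\lambda_1$ exactly for $\alpha\leq k_1$. The density \eqref{eq:density} concentrates on the unit sphere of $\HH^{k_1}$ and is invariant under its rotations. Hence $\mathsf H_{J,\zeta}$ converges to the uniform measure on $\HH P^{k_1-1}$. At large fixed area only the largest singular value matters, and the limit is one polyhedron when $k_1=1$, whatever the rank.

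The change between distinct and equal singular values is continuous on the scale $1/J$, as for the pair states of \cite{JTC}. If $\lambda_\alpha^{-2}=\lambda_1^{-2}(1+b_\alpha/J)$ with fixed $b_\alpha\geq0$, the limiting density on $\HH P^{k-1}$ is proportional to $\exp(-\sum_\alpha b_\alpha|q_\alpha|^2)$.

As an example, take $N=4$ and $\lambda_1=\lambda_2$, the case discussed explicitly in \cite{GS}. Then $q$ is uniform on $S^7$, and the tetrahedra are parametrized by $\HH P^1=S^4$. Since $|\omega_a^1|^2+|\omega_a^2|^2=1$, the spinor $z_a(q)$ is, up to an isometry, an orthogonal projection of $q\in\R^8$ onto $\R^4$. For each face, $2\cA_a/J$ therefore has the limiting density $6s(1-s)$ on $[0,1]$.

\subsection{Limit shapes}

To compare polyhedra with different numbers of faces we use the surface area measure on $S^2$,
\begin{equation}
\Sigma_Z=\sum_{a:\,z_a\neq0}|\vec V_a|\,\delta_{\vec V_a/|\vec V_a|},\qquad [Z]=\frac{\Sigma_Z}{\Sigma_Z(S^2)}.
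\end{equation}
The \emph{shape} of $Z$ is $[Z]$ up to rotation. The round sphere corresponds to the uniform probability measure $\Sigma_\circ$. For a signed measure, let $\|\Sigma\|_*=\sup_f|\Sigma(f)|$, where $f$ ranges over the $1$-Lipschitz functions with $|f|\leq1$. The distance between two shapes is $\min_{R\in\SO(3)}\|\Sigma-R\Sigma'\|_*$.

The \emph{measured shape} in $|\zeta\ra$ is obtained by first measuring $J$ and then drawing a polyhedron from $\mathsf H_{J,\zeta}$. We write
\begin{equation}
w_\alpha=\frac{2\nu_\alpha}{\la\cA\ra},\qquad w_1\geq w_2\geq\dots,\qquad\sum_\alpha w_\alpha=1
\end{equation}
for the fractions of the mean area carried by the blocks of $\zeta$, with $w_\alpha=0$ for $\alpha>k$.

\begin{proposition}[Deterministic limits]\label{prop:shape}
Consider any sequence of matrices $\zeta$, of arbitrary sizes and ranks. The shape of $Z_\zeta$ has the following properties.
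\begin{enumerate}
\item[(i)] If $w_1\to1$, its distance from the shape of $Z^1$ tends to zero in probability.
\item[(ii)] If $w_1\to0$, it converges in probability to the round sphere.
\item[(iii)] If it converges in probability to a deterministic shape other than the round sphere, then $w_1\to1$.
\end{enumerate}
If the mean area per face $\la\cA\ra/N$ tends to infinity, the same statements hold for the measured shape.
\end{proposition}

The proof is in Appendix \ref{app:shape}. For (iii), the main point is that two macroscopic blocks with a constant shape would reduce the Hopf bundle $S^7\to S^4$ to the symmetry group of that shape.

For bounded $N$ the limit cannot be a sphere, so a deterministic limit forces $w_1\to1$. For unbounded $N$ the exception in (iii) is needed. Indeed, if the $Z^\alpha$ are supported on disjoint sets of faces and all approximate a sphere, then so does $Z_\zeta$, for any weights.

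\section*{Discussion}

A $\SO^*(2N)$ coherent state of any rank describes one closed polyhedron which fluctuates. The $k$ polyhedra of \cite{GS} are the principal modes of its Gaussian law. The freedom to choose them when singular values coincide is the freedom to choose a basis in an eigenspace of the covariance, and it does not affect the law.

\medskip

We have not tracked the dependence of $C_{D,r}$ on $D$ and $r$, and we do not claim that the exponent $1/4$ obtained for the volume is optimal. Our results also concern a single vertex, with at most the total area fixed. Gluing vertices into a spin network imposes one area constraint per edge. Treating this would require a version of Lemma \ref{lem:conditioning} for several constraints, which we leave open.

\appendix

\section{Proof of Proposition \ref*{prop:main}}\label{app:main}

We write $\psi$ as a superposition of oscillator coherent states, or of product states, with non-negative overlaps. We then cut the superposition according to the classical values of the observables, and show that the pieces are approximate eigenvectors. Throughout, $C$ denotes constants which depend only on $r$ and on the degrees and exponents involved.

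We use three standard facts about a standard Gaussian vector $\xi$ of any dimension \cite{Janson}.
\begin{itemize}
\item A product of linear forms in $\xi$ is the sum, over all partial pairings, of the covariances of the paired forms times the Wick product of the others.
\item For a tensor $R$ of order $j$ with Euclidean norm $|R|$,
\begin{equation}\label{eq:wicknorm}
\Big\|\sum R_{i_1\dots i_j}:\!\xi_{i_1}\cdots\xi_{i_j}\!:\Big\|_{L^2}\leq\sqrt{j!}\,|R| .
\end{equation}
Wick products of different orders are orthogonal.
\item A polynomial $G$ of degree at most $d$ satisfies $\|G\|_{L^p}\leq C_{d,p}\|G\|_{L^2}$ for $p<\infty$ (hypercontractivity).
\end{itemize}

\subsection{A positive representation}

In case (b), neither $\psi$ nor the law of $Z$ changes under a positive rescaling of $\zeta$. We choose the scale so that the mean area in $|\zeta\ra$ is $J$, which is possible by \eqref{eq:area}. In both cases we then have $n=4\sum_\alpha\nu_\alpha$.

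For each $\alpha$, consider the four vectors
\begin{equation}
\tfrac1{\sqrt2}(u_\alpha,v_\alpha),\quad\tfrac1{\sqrt2}(iu_\alpha,-iv_\alpha),\quad\tfrac1{\sqrt2}(v_\alpha,-u_\alpha),\quad\tfrac1{\sqrt2}(iv_\alpha,iu_\alpha).
\end{equation}
Together they form an orthonormal family $\varepsilon_1,\dots,\varepsilon_{4k}$ in $\fh$. We identify their real span with $\R^{4k}$. By \eqref{eq:xy}, the coordinates of $Z(q)$ in this basis are $\sqrt2$ times the real coordinates of $q$. Let $\lambda_i,\nu_i$ be the values of $\lambda_\alpha,\nu_\alpha$ for the block containing $\varepsilon_i$, and put $\Lambda=\mathrm{diag}(\lambda_i)$. If $a^\dagger(Y)$ creates the vector $Y\in\fh$, expanding the squares gives
\begin{equation}\label{eq:squares}
\widetilde F_\zeta=\sum_{i=1}^{4k}\lambda_i\,a^\dagger(\varepsilon_i)^2 .
\end{equation}
Note also that $\sum_i\lambda_i^2\leq\sum_i\nu_i=n$.

Let $g,g'$ be independent standard Gaussian vectors in $\R^{4k}$, with joint law $\PP$, and set
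\begin{equation}
Y=\Lambda^{1/2}g,\qquad Y'=\Lambda^{1/2}g',\qquad X=\Lambda g,\qquad S=\la Y'|Y\ra=\la g'|X\ra .
\end{equation}
Define $\varphi(Y)=e^{a^\dagger(Y)}|0\ra$ in case (a) and $\varphi(Y)=Y^{\otimes n}$ in case (b). The overlap $\la\varphi(Y')|\varphi(Y)\ra$ is $e^S$ or $S^n$. It is non-negative, since $n$ is even in case (b). By \eqref{eq:squares} and Gaussian integration,
\begin{equation}\label{eq:superposition}
\psi=\kappa^{-1/2}\,\E_\PP\,\varphi(Y),\qquad\kappa=\E_\PP\la\varphi(Y')|\varphi(Y)\ra .
\end{equation}
In case (a), $\|\varphi(Y)\|=e^{|Y|^2/2}$ and $\lambda_1<1$. The integral therefore converges in norm, also after applying any polynomial in the oscillators.

We introduce two probability measures and a random linear functional,
\begin{equation}
\mathrm d\QQ=\frac{\la\varphi(Y')|\varphi(Y)\ra}{\kappa}\,\mathrm d\PP,\qquad
\mathrm d\GG=\frac{e^S}{\E_\PP e^S}\,\mathrm d\PP,\qquad
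\tau(O)=\frac{\la\varphi(Y')|O|\varphi(Y)\ra}{\la\varphi(Y')|\varphi(Y)\ra}.
\end{equation}
In case (a), $\QQ=\GG$. Integrating out $g'$ shows that $\QQ$ weights the law of $g$ by $e^{|X|^2/2}$ in case (a), and by $|X|^n$ in case (b). Writing $X=Z(q)$, we recover the two densities in the proof of Proposition \ref{prop:law}. We may therefore realize $Z$ under $\QQ$ as
\begin{equation}
Z=X\quad\text{in case (a)},\qquad Z=\sqrt n\,X/|X|\quad\text{in case (b)}.
\end{equation}
For a Borel set $B\subset\R^{4k}$, put $\psi_B=\kappa^{-1/2}\E_\PP[1_B(g)\varphi(Y)]\in\mathcal D$. For any polynomial $O$ in the oscillators,
\begin{equation}\label{eq:pieces}
\la\psi|\psi_B\ra=\QQ(g\in B),\qquad
\la\psi_B|O|\psi_B\ra=\E_\QQ\big[1_B(g)1_B(g')\,\tau(O)\big].
\end{equation}

\subsection{Gaussian estimates}

Under $\GG$, the pairs $(g_i,g_i')$ are independent centered Gaussian vectors with covariance
\begin{equation}\label{eq:cov}
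\frac1{1-\lambda_i^2}\begin{pmatrix}1&\lambda_i\\\lambda_i&1\end{pmatrix}.
\end{equation}
When the rank is large, $Y$ and $Y'$ need not be close to $X$. They are nevertheless close when tested against a bounded kernel.

\begin{lemma}\label{lem:gaussian}
For $h:\fh^{\otimes m}\to\fh^{\otimes l}$, put $\Delta_h=h(Y',Y)-h(X,X)$. For every $p<\infty$,
\begin{equation}
\|\Delta_h\|_{L^p(\GG)}\leq C\,\|h\|\,n^{\frac{l+m-1}2}.
\end{equation}
\end{lemma}
\begin{proof}
By hypercontractivity we may take $p=2$, and we may assume $\|h\|=1$. From \eqref{eq:cov}, with $\delta_i=\lambda_i/(1+\lambda_i)$,
\begin{equation}\label{eq:second}
\E X_i^2=\E Y_iY_i'=\nu_i,\qquad \E Y_i^2=\E Y_i'^2=\nu_i+\delta_i,\qquad\sum_i\delta_i^2\leq n,
\end{equation}
and
\begin{equation}
\E(Y_i-X_i)^2=\frac{\lambda_i(1-\lambda_i^{1/2})^2}{1-\lambda_i^2}\leq\lambda_i,\qquad
\E(Y_i'-X_i)^2=\frac{\lambda_i(1+\lambda_i-2\lambda_i^{3/2})}{1-\lambda_i^2}\leq2\lambda_i .
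\end{equation}
Write $X=M\xi$, $Y=(M+K)\xi$ and $Y'=(M+K')\xi$, with $\xi$ standard Gaussian in $\R^{8k}$. The matrices $MM^t$, $KK^t$, $K'K'^t$ are diagonal, so the Schatten norms satisfy
\begin{equation}\label{eq:schatten}
\|M\|_\infty\leq\|M\|_4\leq\|M\|_2=\sqrt n,\qquad\|K\|_\infty,\|K'\|_\infty\leq\sqrt2,\qquad\|K\|_4,\|K'\|_4\leq\sqrt2\,n^{1/4}.
\end{equation}

Expand $h(Y',Y)$ and $h(X,X)$ over partial pairings of the $l+m$ tensor slots. Fix a pairing with $c$ pairs, leaving $j=l+m-2c$ free slots. It contributes $:\!H(Y',Y)\!:$ and $:\!H_0(X,X)\!:$, where $H$ and $H_0$ are obtained by contracting $h$ with the covariances. There are two kinds of pair.
\begin{itemize}
\item A pair joining an input to an output is contracted with $\mathrm{diag}(\nu_i)$ in both expansions. This multiplies the operator norm by at most $\sum_i\nu_i=n$.
\item A pair on one side is contracted with the vector $\sum_i(\nu_i+\delta_i)\,\varepsilon_i\otimes\varepsilon_i$ for $H$, and with $\sum_i\nu_i\,\varepsilon_i\otimes\varepsilon_i$ for $H_0$. By \eqref{eq:second}, these vectors have norm at most $2n$, and their difference has norm at most $\sqrt n$.
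\end{itemize}
It follows that $\|H\|\leq Cn^c$ and $\|H-H_0\|\leq Cn^{c-1/2}$.

By \eqref{eq:wicknorm}, the $L^2$ norm of such a Wick product is bounded by a constant times $\|R_1^tHR_2\|_2$, where $R_1$ and $R_2$ are the tensor products of the matrices in the free output and input slots. Schatten norms are multiplicative on tensor products, and
\begin{equation}\label{eq:holder}
\|R_1^tHR_2\|_2\leq\|R_1\|_{p_1}\|H\|\,\|R_2\|_{p_2},\qquad\frac1{p_1}+\frac1{p_2}=\frac12 .
\end{equation}
Expand $M+K$ and $M+K'$ in the free slots, and use \eqref{eq:schatten}.
\begin{itemize}
\item The term with $M$ in every slot differs from $:\!H_0(X,X)\!:$ by at most $Cn^{c-1/2}n^{j/2}$ in $L^2$.
\item For a term with exactly one $K$ or $K'$, take the exponent $\infty$ on that side of \eqref{eq:holder} and $2$ on the other. The bound is $Cn^cn^{(j-1)/2}$.
\item For a term with at least two factors $K$ or $K'$, take $p_1=p_2=4$. Each of these factors saves $n^{-1/4}$, so the bound is again $Cn^cn^{(j-1)/2}$.
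\end{itemize}
Since $c+j/2=(l+m)/2$, summing over the terms proves the lemma.
\end{proof}

In case (b) we need to transfer this estimate from $\GG$ to $\QQ$ without losing a factor that grows with $n$. This is where we use that each $\lambda_\alpha$ occurs four times.

\begin{lemma}\label{lem:conditioning}
In case (b), let $G\geq0$ be a polynomial in $(g,g')$ of degree at most $d$, and let $0\leq j\leq n$. Then
\begin{equation}
\E_\QQ\big[G\,S^{-j}\,1_{S>0}\big]\leq C_d\,\|G\|_{L^2(\GG)}\,\frac{(n-j)!}{n!}.
\end{equation}
\end{lemma}
\begin{proof}
Projecting the representation \eqref{eq:superposition} of $|\zeta\ra$ onto $n$ quanta gives $P_\zeta(J)=\E_\PP S^n/(n!\,\E_\PP e^S)$. Hence
\begin{equation}\label{eq:RN}
\frac{\mathrm d\QQ}{\mathrm d\GG}=\frac1{P_\zeta(J)}\,\frac{e^{-S}S^n}{n!}.
\end{equation}
Let $v$ be the variance of $\cA$ in $|\zeta\ra$. By \eqref{eq:area}, $v\geq J\geq1$.

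We first bound $P_\zeta(J)$ from below. The sequence $P_\zeta$ is a convolution of geometric sequences, so it is log-concave \cite{Hoggar}. Its mean is $J$. By Jensen's inequality for the piecewise linear extension of $\log P_\zeta$, the number $-\log P_\zeta(J)$ is at most the entropy of $P_\zeta$. This entropy equals the differential entropy of the area plus an independent uniform variable on $[0,1]$. The Gaussian maximizes entropy at given variance, so
\begin{equation}\label{eq:lower}
P_\zeta(J)\geq\big(2\pi e(v+\tfrac1{12})\big)^{-1/2}\geq\frac1{C\sqrt v}.
\end{equation}

Next we bound the density of $S$ under the measure $G\,\mathrm d\GG$. Diagonalizing \eqref{eq:cov} gives $S=\frac12\sum_{l=1}^{8k}\beta_l\xi_l^2$ with $\xi$ standard Gaussian. For each $\alpha$, the list $(\beta_l)$ contains $\lambda_\alpha/(1-\lambda_\alpha)$ and $-\lambda_\alpha/(1+\lambda_\alpha)$, four times each. Thus
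\begin{equation}
\frac14\sum_l\beta_l^2=\sum_\alpha\frac{2\lambda_\alpha^2(1+\lambda_\alpha^2)}{(1-\lambda_\alpha^2)^2}\geq v .
\end{equation}
Grouping the factors in fours, the characteristic function $\phi(\theta)=\E_\GG e^{i\theta S}$ satisfies
\begin{equation}\label{eq:phi}
|\phi(\theta)|=\prod_l(1+\theta^2\beta_l^2)^{-1/4}\leq(1+v\theta^2)^{-1}.
\end{equation}
Put $\chi_l=i\theta\beta_l/(1-i\theta\beta_l)$. For $s\in\R^{8k}$, a Gaussian integral gives
\begin{equation}
\E_\GG\big[e^{i\theta S}e^{s\cdot\xi-|s|^2/2}\big]=\phi(\theta)\exp\Big(\tfrac12\sum_l\chi_ls_l^2\Big).
\end{equation}
So the Wick components of $e^{i\theta S}$ of odd order vanish, and the one of order $2m$ is
\begin{equation}
\frac{\phi(\theta)}{2^mm!}:\!\Big(\sum_l\chi_l\xi_l^2\Big)^m\!:\ .
\end{equation}
By \eqref{eq:wicknorm} its $L^2$ norm is at most $|\phi|\,|\chi|^m$. Moreover,
\begin{equation}
|\chi|^2=\sum_l\frac{\theta^2\beta_l^2}{1+\theta^2\beta_l^2}\leq\sum_l\log(1+\theta^2\beta_l^2)=4\log\frac1{|\phi|}.
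\end{equation}
Only components of order at most $d$ pair with $G$. Therefore
\begin{equation}
\big|\E_\GG[Ge^{i\theta S}]\big|\leq\|G\|_{L^2(\GG)}\,|\phi|\sum_{m\leq d/2}\Big(4\log\frac1{|\phi|}\Big)^{m/2}\leq C_d\,\|G\|_{L^2(\GG)}\,|\phi|^{3/4}.
\end{equation}
By \eqref{eq:phi} and Fourier inversion, the image of $G\,\mathrm d\GG$ under $S$ has a density bounded by $C_d\|G\|_{L^2(\GG)}/\sqrt v$. Combine this with \eqref{eq:RN}, \eqref{eq:lower} and $\int_0^\infty e^{-s}s^{n-j}\mathrm ds=(n-j)!$. The factors $\sqrt v$ cancel and the lemma follows.
\end{proof}

\subsection{Approximate eigenvectors}

In case (b), both $t(Z)$ and the restriction of $T$ to $n$ quanta are bounded by $D+1$. So \eqref{eq:main} is trivial for bounded $n$, and in this case we assume from now on that $n$ is large in terms of the degrees and exponents.

\begin{lemma}\label{lem:moments}
Let $T$ be an observable as in Proposition \ref{prop:main}, and let $\rho$ be a real function of $g$ with $|\rho-t(Z)|\leq n^{-1/2}$. For each positive integer $p$,
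\begin{equation}
\E_\QQ\big|\tau\big((T-\rho)^p\big)\big|\leq Cn^{-p/2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $T-\rho=(T-\tau(T))+(\tau(T)-\rho)$. By the binomial formula and the Cauchy--Schwarz inequality, it is enough to prove, for every fixed $p$ and $j$, that
\begin{equation}\label{eq:two}
\|\tau(T)-t(Z)\|_{L^p(\QQ)}\leq Cn^{-1/2},\qquad
\big\|\tau\big((T-\tau(T))^j\big)\big\|_{L^2(\QQ)}\leq Cn^{-j/2}.
\end{equation}

\emph{Case (a).} Here $\tau(\widehat h)=h(Y',Y)$, so the first bound is Lemma \ref{lem:gaussian}. Since $\E_\GG|X|^p\leq Cn^{p/2}$, that lemma also gives
\begin{equation}\label{eq:bounded}
\|H(Y',Y)\|_{L^2(\GG)}\leq C\|H\|\,n^{(l+m)/2}\qquad\text{for }H:\fh^{\otimes m}\to\fh^{\otimes l}.
\end{equation}
Put $(T-\tau(T))^j$ in normal order. This gives a sum over sets of contractions between the $j$ factors. After applying $\tau$, the terms in which some factor has no contraction cancel, because $\tau(T-\tau(T))=0$. Every remaining term has $c\geq j/2$ contractions and equals $n^{-c}n^{-(l+m)/2}H(Y',Y)$. Here $H$ is a composition of permutations and of kernels of $T$ tensored with identities, so $\|H\|\leq1$. Now \eqref{eq:bounded} gives the second bound.

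\emph{Case (b).} For an operator $H$ on $\fh^{\otimes m}$ and an ordered $m$-tuple $I$ of distinct slots of $\fh^{\otimes n}$, let $H_I$ be $H$ acting in these slots. Then $\tau(H_I)=H(Y',Y)/S^m$. Put $t_H=H(X,X)/|X|^{2m}$, so that $|t_H|\leq\|H\|$. With $\one$ the identity of $\fh^{\otimes m}$,
\begin{equation}
\tau(H_I)-t_H=\frac{\Delta_H-t_H\,\Delta_{\one}}{S^m}.
\end{equation}
The left side and $\QQ$ are invariant under $g'\mapsto-g'$, so it suffices to integrate over $S>0$. For even $p$, apply Lemma \ref{lem:conditioning} with $G=|\Delta_H|^p+\|H\|^p|\Delta_\one|^p$ and $j=mp$. By Lemma \ref{lem:gaussian},
\begin{equation}\label{eq:fixed}
\E_\QQ|\tau(H_I)-t_H|^p\leq C\|H\|^p\,n^{mp-p/2}\,\frac{(n-mp)!}{n!}\leq C\|H\|^pn^{-p/2}.
\end{equation}
In particular, $\|\tau(H_I)\|_{L^p(\QQ)}\leq C\|H\|$.

On symmetric tensors of order $n$, the operator $T$ is the average of $h_I$ over ordered $D$-tuples $I$ of distinct slots, where
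\begin{equation}
h=\sum_{2m\leq D}\frac{n!}{(n-m)!\,n^m}\;h_{mm}\otimes\one^{\otimes(D-m)}.
\end{equation}
We have $\|h\|\leq D+1$ and $|t_h-t(Z)|\leq C/n$, so \eqref{eq:fixed} gives the first bound in \eqref{eq:two}.

For the second, $\tau((T-\tau(T))^j)$ is the average over $(I_1,\dots,I_j)$ of
\begin{equation}\label{eq:term}
\tau\big((h_{I_1}-\tau(T))\cdots(h_{I_j}-\tau(T))\big).
\end{equation}
The functional $\tau$ factorizes over disjoint sets of slots, so \eqref{eq:term} vanishes if one tuple is disjoint from all the others. In the remaining cases the intersection graph of the tuples has at most $j/2$ components, and their union has at most $Dj-j/2$ elements. These cases make up a fraction at most $Cn^{-j/2}$ of the total. Finally, \eqref{eq:term} is a sum of $2^j$ terms $\pm\tau(T)^l\tau(H_I)$, where $H_I$ acts in at most $Dj$ slots and $\|H\|\leq C$. By \eqref{eq:fixed} and H\"older's inequality, each has $L^2(\QQ)$ norm at most $C$.
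\end{proof}

\subsection{Comparison of the distributions}

Write $T=(T_1,\dots,T_r)$ and $t=(t_1,\dots,t_r)$. Partition $\R^r$ into cubes of side $n^{-1/2}$ centered at the points $\rho\in n^{-1/2}\mathbb Z^r$. Let $B_\rho$ be the set of $g$ for which $t(Z)$ lies in the cube centered at $\rho$, and put $\psi_\rho=\psi_{B_\rho}$. Then $\psi=\sum_\rho\psi_\rho$ in norm. By \eqref{eq:pieces},
\begin{equation}
\Big|\E f(t(Z))-\sum_\rho f(\rho)\la\psi|\psi_\rho\ra\Big|\leq\sqrt{r/n}.
\end{equation}
It remains to bound $\mathcal E=\sum_\rho\la\psi|(f(T)-f(\rho))|\psi_\rho\ra$.

Let $p=2r+2$ and $\Omega_\rho=1+n^{p/2}\sum_{i=1}^r(T_i-\rho_i)^p$. The joint functional calculus and the Cauchy--Schwarz inequality give
\begin{equation}
|\mathcal E|^2\leq\Big(\sum_\rho\la\psi|\,|T-\rho|^2\,\Omega_\rho^{-1}|\psi\ra\Big)\Big(\sum_\rho\la\psi_\rho|\Omega_\rho|\psi_\rho\ra\Big).
\end{equation}
Since $p>r+2$, the first factor is at most
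\begin{equation}
\frac1n\,\sup_{s\in\R^r}\sum_{m\in\mathbb Z^r}\frac{|s-m|^2}{1+\sum_i(s_i-m_i)^p}\leq\frac Cn .
\end{equation}
Let $\rho(g)$ be the center of the cube containing $t(Z)$. By \eqref{eq:pieces} and Lemma \ref{lem:moments}, the second factor is at most
\begin{equation}
1+n^{p/2}\sum_{i=1}^r\E_\QQ\big|\tau\big((T_i-\rho_i(g))^p\big)\big|\leq C .
\end{equation}
Hence $|\mathcal E|\leq C/\sqrt n$, which proves \eqref{eq:main}. \qed

\section{Proof of Proposition \ref*{prop:husimi}}\label{app:husimi}

\subsection{The coupling}

If $(x,y)$ is an orthonormal basis of $\Pi$, then
\begin{equation}
|\la J,\Pi|J,\zeta\ra|^2\propto|y^*\zeta\bar x|^{2J},
\end{equation}
with a constant independent of $\Pi$. To see this, use $\UU(N)$ covariance to make $x,y$ the first two coordinate vectors. Then $|J,\Pi\ra$ involves only the legs $1,2$, and only the term of $(\widetilde F_\zeta)^J$ proportional to $(\zeta_{21}\widetilde F_{21})^J$ contributes.

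Now let $(x,y)\in\C^N\times\C^N$ be random, with density proportional to
\begin{equation}\label{eq:tilt}
|y^*\zeta\bar x|^{2J}\,e^{-|x|^2-|y|^2},
\end{equation}
and let $\Pi$ be the plane they span. Since $\zeta$ is antisymmetric, $|y^*\zeta\bar x|^2$ is the Gram determinant of $(x,y)$ times its value on an orthonormal basis of $\Pi$. For two independent standard complex Gaussian vectors, the span is uniform and independent of the Gram matrix. Hence $\Pi$ has law $\mathsf H_{J,\zeta}$.

The marginal density of $x$ is proportional to $|Lx|^{2J}e^{-|x|^2}$, because $|\zeta\bar x|=|Lx|$. By Proposition \ref{prop:law}, the plane $\Pi'$ with orthonormal basis
\begin{equation}
\hat x=\frac{Lx}{|Lx|},\qquad\hat y=\frac{\zeta\bar x}{|Lx|}
\end{equation}
has law $\mu_{J,\zeta}$. We use $(\Pi,\Pi')$ as the coupling.

By antisymmetry, $\hat y$ is orthogonal to $x$. Given $x$, the plane $\Pi$ is spanned by $x$ and the component $y^\perp$ of $y$ orthogonal to $x$. Take an orthonormal basis of $x^\perp$ starting with $\hat y$. By \eqref{eq:tilt}, the squared moduli of the coordinates of $y^\perp$ are independent Gamma variables with shape parameters $J+1,1,\dots,1$. Those of $y^\perp/|y^\perp|$ therefore have means $\frac{J+1}{J+N-1},\frac1{J+N-1},\dots,\frac1{J+N-1}$.

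Put $c=|\la x|\hat x\ra|^2/|x|^2$. The component of $\hat x$ in $x^\perp$ has squared norm $1-c$ and is orthogonal to $\hat y$. Consequently,
\begin{equation}
\E\big[\la\hat y|\Pi|\hat y\ra\,\big|\,x\big]=\frac{J+1}{J+N-1},\qquad
\E\big[\la\hat x|\Pi|\hat x\ra\,\big|\,x\big]=c+\frac{1-c}{J+N-1},
\end{equation}
and \eqref{eq:distance} gives
\begin{equation}\label{eq:cost}
\E\,d(\Pi,\Pi')^2=\frac{N-2+(J+N-2)(1-\E c)}{J+N-1}.
\end{equation}

\subsection{The cost of the coupling}

We claim that
\begin{equation}\label{eq:claim}
\E c\geq\frac{J+2}{J+N},\qquad\text{with equality if and only if }k=1 .
\end{equation}
Write $m_j=\la x|L^j|x\ra$, so that $c|x|^2=m_1^2/m_2$. The variable $|x|^2$ has mean $J+N$ and is independent of $x/|x|$. With $\E_0$ the expectation for a standard complex Gaussian vector, we obtain
\begin{equation}
(J+N)\,\E c-(J+2)=\frac{b_J}{\E_0m_2^J},\qquad b_J:=\E_0\big[m_1^2m_2^{J-1}-(J+2)m_2^J\big].
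\end{equation}
For small $s$,
\begin{equation}
\sum_{J\geq1}b_J\frac{s^{J-1}}{(J-1)!}=\E_0\big[(m_1^2-s\,m_2^2-3m_2)\,e^{sm_2}\big].
\end{equation}
Under $\E_0$ we have $m_j=\sum_\alpha\lambda_\alpha^j\eta_\alpha$, where the $\eta_\alpha$ are independent Gamma variables of shape $2$ and scale $1$. Put $R_\alpha=(1-s\lambda_\alpha^2)^{-1}$. The weight $e^{sm_2}$ has total mass $\prod_\alpha R_\alpha^2$. After normalization it keeps the $\eta_\alpha$ independent, with mean $2R_\alpha$ and second moment $6R_\alpha^2$. Now
\begin{equation}
m_1^2-s\,m_2^2=\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta(1-s\lambda_\alpha\lambda_\beta)\,\eta_\alpha\eta_\beta .
\end{equation}
The diagonal terms have mean $6\sum_\alpha\lambda_\alpha^2R_\alpha$, which is also the mean of $3m_2$. What is left is
\begin{equation}
\sum_{J\geq1}b_J\frac{s^{J-1}}{(J-1)!}=8\Big(\prod_\alpha R_\alpha^2\Big)\sum_{\alpha<\beta}\lambda_\alpha\lambda_\beta\,\big[1+s\lambda_\alpha(\lambda_\alpha-\lambda_\beta)R_\alpha\big]R_\beta .
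\end{equation}
This vanishes for $k=1$. For $k\geq2$ every Taylor coefficient is strictly positive, since $\lambda_\alpha\geq\lambda_\beta$ for $\alpha<\beta$. This proves \eqref{eq:claim}.

Substituting \eqref{eq:claim} in \eqref{eq:cost} gives \eqref{eq:husimi}, with strict inequality for $k\geq2$. For $k=1$, the measure $\mu_{J,\zeta}$ is a point mass, so the coupling is unique and equality holds. \qed

\section{Proof of Proposition \ref*{prop:shape}}\label{app:shape}

If $f$ is $1$-Lipschitz on $S^2$ and $|f|\leq1$, then $\vec V\mapsto|\vec V|f(\vec V/|\vec V|)$ is $3$-Lipschitz. Also $|\vec V(z)-\vec V(z')|\leq\frac12(|z|+|z'|)|z-z'|$. Summing over the faces, and then normalizing $Z$ and $Z'$, we obtain
\begin{equation}\label{eq:lip}
\|\Sigma_Z-\Sigma_{Z'}\|_*\leq\tfrac32\big(|Z|+|Z'|\big)|Z-Z'|,\qquad
\big\|[Z]-[Z']\big\|_*\leq C\,\frac{|Z-Z'|}{|Z'|}.
\end{equation}
In this appendix $C$ is an absolute constant.

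\subsection{Reduction to the random polyhedron}

Draw $Z_\zeta=Z(q)$ and $J$ as in Proposition \ref{prop:law}(ii). Given $J$, couple the plane $\Pi'$ of $Z_\zeta$ with the measured plane $\Pi$ by Proposition \ref{prop:husimi}. For $J=0$, use any coupling and $d^2\leq2$. Then
\begin{equation}
\E\,d(\Pi,\Pi')^2\leq2N\,\E\frac1{J+1}\leq2N\,\E|q|^{-2}\leq\frac{4N}{\la\cA\ra}.
\end{equation}
The last step uses $|q|^2=\la\cA\ra\sum_\alpha w_\alpha|\gamma_\alpha|^2$, convexity of $1/s$, and $\E|\gamma_\alpha|^{-2}=2$.

Two planes with principal angles $\theta_1,\theta_2$ have orthonormal bases at squared distance $\sum_i(2-2\cos\theta_i)\leq2d^2$. A change of orthonormal basis rotates the normals. By \eqref{eq:lip}, the mean distance between the measured shape and that of $Z_\zeta$ is at most $C\sqrt{N/\la\cA\ra}$. It is therefore enough to prove (i)--(iii) for
\begin{equation}
Z=\frac{Z_\zeta}{\sqrt{\la\cA\ra}}=\sum_\alpha\sqrt{w_\alpha}\,\gamma_\alpha\omega^\alpha .
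\end{equation}
We write $Z_{\geq j}$ for the part of this sum with $\alpha\geq j$.

\subsection{Parts (i) and (ii)}

We have $\E|Z_{\geq2}|^2=2(1-w_1)$, and $\gamma_1\omega^1$ has the shape of $Z^1$. So (i) follows from \eqref{eq:lip}.

The law of $Z_{\geq j}$ is invariant under $\SU(2)$, so $\E\Sigma_{Z_{\geq j}}=(\sum_{\alpha\geq j}w_\alpha)\Sigma_\circ$. For a test function $f$, \eqref{eq:lip} bounds the gradient of $\Sigma_{Z_{\geq j}}(f)$ with respect to $(\gamma_\alpha)$ by $C\sqrt{w_j}\,|Z_{\geq j}|$. The Gaussian Poincar\'e inequality $\Var F\leq C\,\E|\nabla F|^2$ gives $\Var\Sigma_{Z_{\geq j}}(f)\leq Cw_j$. The test functions form a compact set in the uniform norm. Hence
\begin{equation}\label{eq:tail}
w_j\to0\quad\Longrightarrow\quad\Big\|\Sigma_{Z_{\geq j}}-\Big(\sum_{\alpha\geq j}w_\alpha\Big)\Sigma_\circ\Big\|_*\to0\quad\text{in probability}.
\end{equation}
Taking $j=1$ proves (ii).

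\subsection{Part (iii)}

Let the limit shape be the rotation orbit $\mathcal O$, with $\Sigma_\circ\notin\mathcal O$. It is compact, and the distance from $[Z]$ to $\mathcal O$ tends to zero in probability. Suppose that $w_1$ does not tend to one. Along a subsequence, $w_1\to\bar w_1<1$ and $w_2\to\bar w_2$.

\medskip

\emph{Case 1: $\bar w_2=0$.} By \eqref{eq:tail}, $[Z_{\geq2}]\to\Sigma_\circ$ and $|Z_{\geq2}|^2\to2(1-\bar w_1)$ in probability. For $\epsilon>0$, the event $|\gamma_1|\leq\epsilon$ has a fixed positive probability. Applying \eqref{eq:lip} on this event shows that $\Sigma_\circ$ is within $C\epsilon/\sqrt{1-\bar w_1}$ of $\mathcal O$. Letting $\epsilon\to0$ gives a contradiction.

\medskip

\emph{Case 2: $\bar w_2>0$.} Consider the maps $q\mapsto[q_1\omega^1+q_2\omega^2]$ from the unit sphere $S^7\subset\HH^2$ to the compact space of probability measures on $S^2$. They are $\SU(2)$ equivariant, and uniformly Lipschitz by \eqref{eq:lip}. Along a further subsequence they converge uniformly to a continuous equivariant map $\Phi$.

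Fix $q\in S^7$ and $R>0$, and consider the event
\begin{equation}
|\sqrt{w_1}\gamma_1-Rq_1|\leq1,\qquad|\sqrt{w_2}\gamma_2-Rq_2|\leq1,\qquad|Z_{\geq3}|\leq2 .
\end{equation}
The three conditions are independent. The first two have probabilities bounded away from zero along the subsequence, because $\bar w_1\geq\bar w_2>0$. The third has probability at least $1/2$ by Markov's inequality. On this event, \eqref{eq:lip} puts $[Z]$ within $C/R$ of $[q_1\omega^1+q_2\omega^2]$. Thus $\Phi(q)$ is within $C/R$ of $\mathcal O$. Since $R$ is arbitrary, $\Phi$ takes its values in $\mathcal O$.

Fix $q$, and let $H\subset\SU(2)$ be the stabilizer of $\Phi(q)$, so that $\mathcal O$ is homeomorphic to $\SU(2)/H$. As $\Phi(q)\neq\Sigma_\circ$, the closed subgroup $H$ is proper. It has dimension at most one, so $\pi_3(H)=0$. The exact sequence
\begin{equation}
\pi_3(H)\to\pi_3(\SU(2))=\mathbb Z\to\pi_3(\SU(2)/H)
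\end{equation}
shows that the quotient map $U\mapsto U\cdot\Phi(q)$ is non-zero on $\pi_3$. By equivariance this map is $U\mapsto\Phi(Uq)$, which factors through $S^7$. Since $\pi_3(S^7)=0$, we have a contradiction. \qed

\end{document}
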